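# Mean-Field Approximation in the Ising Model: the optimal error at all temperatures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the optimal error of the naive mean-field approximation for Ising models with arbitrary couplings and fields. For $n$ spins and a coupling matrix with $\|J\|_F^2\le K$, the best general bound known to us is $O(\sqrt{nK})$. We prove that the worst-case error has order $K\log(e+n/K)$ for $1\le K\le n$, and equals $(\frac12+o(1))K\log(n/K)$ when $1\ll K\ll n$. The same order holds for higher-order interactions between vector spins. For ferromagnets of bounded width in a positive field, the logarithm disappears. As a consequence, we find the minimax rate for estimating the inverse temperature and the field jointly from one sample, for every nonnegative coupling matrix with bounded row sums. On every $d$-regular graph this rate is $\sqrt{d/n}$.

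## 1 Introduction

We ask how well an Ising model can be approximated by independent spins. Let $\mu$ be uniform on $\{-1,1\}^n$, let $J$ be symmetric with zero diagonal, and let $h\in\mathbb R^n$. The Ising measure is
$$\nu=\frac{e^{H}}{Z}\,\mu,\qquad H(\sigma)=\tfrac12\langle\sigma,J\sigma\rangle+\langle h,\sigma\rangle,\qquad Z=\mathbb E_\mu e^H .$$
The inverse temperature is absorbed into $J$, and no smallness is assumed. The mean-field approximation restricts the Gibbs variational principle to product measures $\pi$:
$$\mathcal F:=\sup_{\pi}\{\mathbb E_\pi H-D(\pi\|\mu)\}=\max_{m\in[-1,1]^n}F(m),\qquad F(m):=H(m)-\sum_i\iota(m_i).$$
Here $D$ is relative entropy and $\iota(z)=\frac{1+z}2\log(1+z)+\frac{1-z}2\log(1-z)$.

**Definition 1.1 (Mean-Field Gap).** The gap of the model is
$$\Delta:=\log Z-\mathcal F=\min_\pi D(\pi\|\nu)\ge0 .$$
The worst-case gap $\Delta^*(n,K)$ is the supremum of $\Delta$ over all $h$ and all $J$ with $\|J\|_F^2\le K$.

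**Definition 1.2 (Width).** The width of the model is $\max_i\big(\sum_j|J_{ij}|+|h_i|\big)$. The model is ferromagnetic if all $J_{ij}\ge0$.

### 1.1 Motivations

The gap is the error of the most common form of variational inference, and it is the error term in large deviation estimates for quadratic forms. It is $o(n)$ when $K=o(n)$ [3], and a series of works [11, 15, 16, 12, 1] reduced the bound to $O(\sqrt{nK})$.

These bounds are attained when $K\asymp n$, where the approximation fails. In the regime $K\ll n$, where it succeeds, they are far from the known examples. On a $d$-regular graph with couplings $1/d$ they give $n/\sqrt d$, while disjoint critical Curie–Weiss blocks give only $(n/d)\log d$. This leaves the question: *what is the true size of $\Delta^*(n,K)$?*

The scale $K$ also matters statistically. Ghosal and Mukherjee [13] showed that the inverse temperature and the field can be estimated jointly at rate $n^{-1/2}$ on bounded-degree or irregular graphs, and cannot be estimated on dense Erdős–Rényi graphs. They did not determine the rate between these cases. That rate turns out to depend on a bound for the gap with no logarithmic loss.

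### 1.2 Contributions

- **(The worst case, with its constant)** We prove $\Delta^*(n,K)\asymp K\log(e+n/K)$ and identify the leading constant $\frac12$. Only eigenvalues of $J$ near or above $1$ produce the logarithm.
- **(Individual models)** Every model of bounded width has gap at least $c\|J\|_F^2$. Every such ferromagnet with fields bounded below by a positive constant has gap at most $C\|J\|_F^2$.
- **(Higher-order interactions)** The optimal order extends to $k$-body interactions between spins in a Euclidean ball, with a constant depending only on $k$.
- **(Joint estimation)** We give matching upper and lower bounds for each coupling matrix, at all temperatures.

*Organization.* Section 2 reviews earlier work. Section 3 states the results for Ising models, and Section 4 treats higher-order interactions. Section 5 states the lemmas behind the upper bounds. Section 6 discusses what remains open. All proofs are in the supplement.

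*Notations.* We write $|\cdot|$ for the Euclidean norm, and $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms. Mutual information is $\mathsf I(\cdot\,;\cdot)$, and $g$ is a standard Gaussian vector. A random vector $y$ is *subgaussian* if $\mathbb Ee^{\langle u,y\rangle}\le e^{|u|^2/2}$ for all $u$. The function $r\mapsto r\log(1+n/r)$ is increasing, and we set it to $0$ at $r=0$. Positive constants $c,C$ may change from line to line.

## 2 Related Work

Nonlinear large deviation theory [8, 11, 2] bounds the gap by the complexity of the gradient of $H$. For quadratic models, Basak and Mukherjee [3] identified the condition $K=o(n)$. Jain, Koehler and Mossel [15] proved $O(n^{2/3}K^{1/3})$ up to a logarithm. Jain, Koehler and Risteski [16] removed the logarithm and also treated higher-order fields. Eldan [12] gave bounds in terms of Schatten norms and rank. Augeri [1] proved $O(\sqrt{nK})$, which to our knowledge is the best previous bound in terms of $n$ and $K$.

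Bounds of order $K$ were known under structural assumptions. Lacker, Mukherjee and Yeung [20] treat strongly log-concave measures. Deb and Mukherjee [9] treat approximately regular ferromagnets. Their comparison with a Gaussian, using the Kearns–Saul constant [18], is the origin of our Lemma 5.3(a) and of the proof of Theorem 3.4.

Our starting point is the analysis of the random field Curie–Weiss model by He, Liu and Fan [14]. They use the Hubbard–Stratonovich transformation to estimate information divergences across temperature regimes. Koehler, Lee and Risteski [19] applied this transformation to the outlying eigenvalues alone in order to sample. Lemma 5.2 is a version of Eldan's decomposition [12], in the Gaussian channel form of El Alaoui and Montanari [10]. The decoupling in Section 4 follows the proof of the Hanson–Wright inequality in [23]. Spheres of maximizers, which we use for the lower bound, appear in Gaussian Hopfield models [6].

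Estimation of the inverse temperature alone is studied in [7, 4, 24, 21]. For joint estimation, besides [13], Kandiros et al. [17] obtain upper bounds of order $1/\|A\|_F$, where $A$ is the known coupling matrix. Their bounds hold up to logarithmic factors in a more general regression model, and they give a lower bound for particular matrices. Cubic interactions are considered in [22]. Our lower bound holds for every admissible matrix and matches our upper bound up to constants.

## 3 Major Results

Table 1 summarizes the bounds on the gap.

**Table 1. The size of the mean-field gap.** In the rows for individual models, $K=\|J\|_F^2$.

| Setting | Lower Bounds | Upper Bounds |
|---|---|---|
| Worst case, $1\le K\le n$ | $\Omega(K\log(e+n/K))$ | $O(K\log(e+n/K))$ |
| Worst case, $1\ll K\ll n$ | $(\frac12-o(1))K\log(n/K)$ | $(\frac12+o(1))K\log(n/K)$ |
| Each model of bounded width | $\Omega(K)$ | $O(K\log(e+n/K))$ |
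| Each ferromagnet of bounded width, $h_i\ge B>0$ | $\Omega(K)$ | $O(K)$ |

### 3.1 Overview of Techniques

*Hubbard–Stratonovich Transformation.* In [14] the Curie–Weiss interaction is replaced by a Gaussian random field. We do this only for the part $L$ of $J$ whose eigenvalues are near or above $1$. Given the auxiliary field, the spins form a random field Ising model with couplings $J-L$, which is at high temperature. The field has $O(K)$ coordinates, and each reveals on average at most about $\frac12\log(n/K)$ nats about the spins.

*Comparison after Conditioning.* Exponential moments under a product measure blow up beyond a critical temperature. The remedy in [14] is to discard configurations with large magnetization. Conditioning on the auxiliary field does this job here, in all unstable directions at once.

*Keeping the Total Correlation.* The decomposition arguments of [16, 12] discard the relative entropy between a conditional law and the product of its marginals. We keep this term. It pays for the interaction $J-L$, so that a small eigenvalue $\lambda$ costs only $O(\lambda^2)$.

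*Flat Maxima.* As in [14], a flat maximum changes the polynomial factor in the Laplace integral over the auxiliary field. To reach the constant $\frac12$, we use spherical designs to make the exponent nearly constant on a whole sphere.

### 3.2 Arbitrary Couplings

#### 3.2.1 Lower Bounds

The first part of the next theorem is the familiar Curie–Weiss example, which gives the constant $\frac14$. The second part needs a different construction.

**Theorem 3.1.** *The following bounds hold, already for models with $h=0$.*

1. *There is an absolute $c>0$ such that $\Delta^*(n,K)\ge cK\log(e+n/K)$ for $n\ge2$ and $1\le K\le n$.*
2. *If $K\to\infty$ and $K/n\to0$, then $\Delta^*(n,K)\ge(\frac12-o(1))K\log(n/K)$.*

#### 3.2.2 Upper Bounds

**Theorem 3.2.** *Let $0<\varepsilon\le\frac12$, and let $r$ be the number of eigenvalues of $J$ larger than $1-\varepsilon$. For every $h$,*
$$\Delta\le\frac r2\log\Big(1+\frac nr\Big)+\frac5\varepsilon\|J\|_F^2 .$$

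If $\|J\|_F^2\le K$, then $r\le K/(1-\varepsilon)^2$, and therefore
$$\Delta\le\frac{K}{2(1-\varepsilon)^2}\log\Big(1+\frac nK\Big)+\frac{5K}{\varepsilon}.$$
Taking $\varepsilon=\frac12$, or $\varepsilon=(\log(n/K))^{-1/2}$ when $n/K\to\infty$, answers the question of Section 1.1.

**Corollary 3.2.1.** *For $n\ge2$ and $1\le K\le n$, we have $\Delta^*(n,K)\asymp K\log(e+n/K)$. If $K\to\infty$ and $K/n\to0$, then*
$$\Delta^*(n,K)=\Big(\frac12+o(1)\Big)K\log\frac nK .$$

For example, take any $d$-regular graph with couplings $\beta/d$, where $\beta$ is a fixed real number. The gap is $O((n/d)\log(e+d))$, uniformly over all fields.

### 3.3 Bounded Width

#### 3.3.1 Lower Bounds

For bounded width, Theorem 3.2 is accurate up to the logarithm for each individual model.

**Theorem 3.3.** *If the width is at most $\gamma$, then $\Delta\ge c_\gamma\|J\|_F^2$, where $c_\gamma>0$ depends only on $\gamma$.*

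#### 3.3.2 Upper Bounds

A positive field removes the logarithm from ferromagnets, however low the temperature and however irregular the graph.

**Theorem 3.4.** *Suppose that $J_{ij}\ge0$, $\max_i\sum_jJ_{ij}\le\gamma$ and $\min_ih_i\ge B>0$. Then*
$$\Delta\le\frac{\gamma+B}{4B}\|J\|_F^2 .$$

### 3.4 Joint Estimation

Let $A\ne0$ be a known symmetric matrix with nonnegative entries and zero diagonal. Suppose that its row sums $R_i$ are at most $\gamma$, and let $\bar R$ be their average. We observe one sample from $\mathbb P_{\beta,B}$, the model with $J=\beta A$ and $h=B\mathbf 1$. The parameter lies in a rectangle
$$\Theta=[\beta_-,\beta_+]\times[B_-,B_+]\subset(0,\infty)^2$$
with nonempty interior. Constants in this subsection depend only on $\gamma$ and $\Theta$. The rate is governed by
$$\Lambda:=\|A\|_F^2+\sum_i(R_i-\bar R)^2 .$$

#### 3.4.1 Lower Bounds

**Theorem 3.5.** *Every estimator $\tilde\beta$ satisfies*
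$$\sup_{\Theta}\mathbb P_{\beta,B}\Big(|\tilde\beta-\beta|\ge c\min(1,\Lambda^{-1/2})\Big)\ge\frac14 .$$

#### 3.4.2 Upper Bounds

Put $f=A\sigma$, and let $(\hat\beta,\hat B)$ maximize over $\Theta$ the log pseudo-likelihood
$$\sum_i\big[\sigma_i(\beta f_i+B)-\log\cosh(\beta f_i+B)\big].$$

**Theorem 3.6.** *For every $\delta>0$ there is $C_\delta$ such that*
$$\sup_\Theta\mathbb P_{\beta,B}\Big(|\hat\beta-\beta|+|\hat B-B|>C_\delta\Lambda^{-1/2}\Big)\le\delta .$$

**Corollary 3.6.1.** *Along a sequence of matrices, $(\beta,B)$ has an estimator that is consistent uniformly on $\Theta$ if and only if $\Lambda\to\infty$. If $A$ is $1/d$ times the adjacency matrix of a $d$-regular graph, the minimax rate is $\sqrt{d/n}$. Uniform consistency is then possible exactly when $d=o(n)$.*

## 4 Higher-Order Interactions

Now let each spin take values in the unit ball of $\mathbb R^q$. Let $\mu$ be any product probability measure, so that external fields are absorbed into $\mu$. For $k\ge2$, let $T$ be a symmetric $k$-linear form on $(\mathbb R^q)^n$ whose entries vanish unless their $k$ site indices are distinct. Put
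$$H(\sigma)=\frac1{k!}T(\sigma,\dots,\sigma),\qquad \mathcal K:=n^{k-2}\|T\|_F^2 .$$
Define $\nu$, $\mathcal F$ and $\Delta$ as before, with the supremum over all product measures. For a random element $U$ coupled to $\sigma\sim\nu$, let $\nu_U$ be the conditional law of $\sigma$, and let $\pi_U$ be the product of its marginals.

**Theorem 4.1.** *There is $C_k$, depending only on $k$, such that*
$$\Delta\le C_k\,\mathcal K\log(e+n/\mathcal K).$$
*Moreover, there is a random vector $W$ for which $\mathsf I(\sigma;W)+\mathbb E\,D(\nu_W\|\pi_W)$ obeys the same bound.*

Encoding the letters of a finite alphabet by basis vectors gives all Markov random fields of order $k$. For fixed $k$ and alphabet, the bound in [16] is $O(n^{2/3}\mathcal K^{1/3})$.

The order in Theorem 4.1 is optimal for each $k$, when $n\ge2k$ and $\mathcal K$ lies between a large constant and $n$. To see this, append a constant coordinate to each Ising spin and rescale. Then spread each pair interaction evenly over the choices of $k-2$ further sites. This represents the models of Theorem 3.1 with $\mathcal K\le C_k\|J\|_F^2$.

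## 5 The Decomposition Lemmas

The first two lemmas apply in the settings of both Sections 3 and 4. Write $m_U=\mathbb E[\sigma\mid U]$ and $y=\sigma-m_U$. Let $\mathcal R_U(y)$ be the part of $H(m_U+y)$ of degree at least two in $y$.

**Lemma 5.1.** *If $\mathsf I(\sigma;U)<\infty$, then*
$$\Delta\le\mathsf I(\sigma;U)+\mathbb E\big[\mathbb E_{\nu_U}\mathcal R_U(y)-D(\nu_U\|\pi_U)\big].$$

Let $L=\sum_{j=1}^r\ell_jv_jv_j^\top$, with $\ell_j>0$ and orthonormal $v_j$. Its *Hubbard–Stratonovich field* is
$$W_j=\sqrt{\ell_j}\,\langle v_j,\sigma\rangle+g_j,\qquad j\le r,$$
where $g$ is independent of $\sigma$. Given $W$, the Hamiltonian becomes
$$H(\sigma)-\tfrac12\langle\sigma,L\sigma\rangle+\sum_j\sqrt{\ell_j}\,W_j\langle v_j,\sigma\rangle .$$

**Lemma 5.2.** *We have $\mathsf I(\sigma;W)\le\frac r2\log(1+\frac nr)+\frac12\operatorname{tr}L$. If $W$ is a function of $U$, then $\mathbb E\langle y,Ly\rangle\le r$.*

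**Lemma 5.3.**

(a) *Let $z_1,\dots,z_n$ be independent subgaussian scalars. Let $M$ be symmetric with zero diagonal and largest eigenvalue at most $1-\eta$, where $0<\eta\le1$. Then*
$$\log\mathbb Ee^{\langle z,Mz\rangle/2}\le\frac{\|M\|_F^2}{4\eta}.$$

(b) *Let $z,z'$ be independent subgaussian vectors, and let $\|M\|\le\frac12$. Then*
$$\log\mathbb Ee^{\langle z',Mz\rangle}\le\log\mathbb Ee^{|Mz|^2/2}\le\|M\|_F^2 .$$

## 6 Discussions

Three questions are left open.

*The second-order term.* Our upper bound exceeds $\frac12K\log(n/K)$ by $O(K\sqrt{\log(n/K)})$ as $n/K\to\infty$. We do not know the true size of this correction.

*Sparse higher-order interactions.* For $k\ge3$, the quantity $\mathcal K$ exceeds $n$ for many sparse hypergraphs, including those that encode subgraph counts. Theorem 4.1 gives nothing new for them.

*Fields of both signs.* Theorem 3.4 and the estimation results need nonnegative couplings and a field bounded away from zero. Theorem 3.1 shows that the logarithm can return at zero field. The minimax rate without these assumptions is not determined here.

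---

# Supplement

## I Proof of Results in Section 3

We use one identity twice. Suppose that $m=\tanh(Jm+h)$ coordinatewise, and let $\pi$ be the product measure with mean $m$. With $y=\sigma-m$,
$$H(\sigma)=H(m)+\langle Jm+h,y\rangle+\tfrac12\langle y,Jy\rangle,\qquad \log\frac{d\pi}{d\mu}=\sum_i\iota(m_i)+\langle Jm+h,y\rangle .$$
Subtracting gives
$$\log Z-F(m)=\log\mathbb E_\pi e^{\langle y,Jy\rangle/2}.\tag{1}$$

### I.i Proof of Theorem 3.1

Both $\log Z$ and $\mathcal F$ add over noninteracting blocks, and unused spins contribute zero. We therefore start with one block of $b$ spins.

Take $\lambda\ge1$ and $\omega_1,\dots,\omega_b\in\mathbb R^s$ with $|\omega_i|^2=s$ and $\frac1b\sum_i\omega_i\omega_i^\top=\mathrm{Id}$. Set $J_{ij}=\lambda\langle\omega_i,\omega_j\rangle/b$ for $i\ne j$. Then $\|J\|_F^2\le\lambda^2s$, and
$$H(\sigma)=\frac\lambda{2b}\Big|\sum_i\sigma_i\omega_i\Big|^2-\frac{\lambda s}2 .$$
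The Hubbard–Stratonovich identity gives
$$Z=e^{-\lambda s/2}\Big(\frac{\lambda b}{2\pi}\Big)^{s/2}\int_{\mathbb R^s}e^{b\Psi_b(u)}du,\qquad \Psi_b(u)=-\frac\lambda2|u|^2+\frac1b\sum_i\log\cosh(\lambda\langle\omega_i,u\rangle).\tag{2}$$
For $m\in[-1,1]^b$, put $u=\frac1b\sum_im_i\omega_i$, so that $|u|\le\sqrt s$. We have
$$\tfrac12\langle m,Jm\rangle\le\frac{\lambda b}2|u|^2=-\frac{\lambda b}2|u|^2+\lambda\sum_im_i\langle\omega_i,u\rangle .$$
Since $\theta z-\iota(z)\le\log\cosh\theta$, it follows that
$$\mathcal F\le b\max_{|u|\le\sqrt s}\Psi_b(u).\tag{3}$$

**1. The order.** Take $s=\lambda=\omega_i=1$. Then $-u^4/12\le\Psi_b(u)\le0$, so (2) and (3) give $\Delta\ge\frac14\log b-C$. Also $\Delta>0$ for each $b\ge2$, because $\nu$ is not a product measure. Hence $\Delta\ge c\log(e+b)$ for all $b\ge2$.

Use $\ell=\min(\lfloor K\rfloor,\lfloor n/2\rfloor)\ge K/3$ blocks, each of size $b=\lfloor n/\ell\rfloor\ge\max(2,n/(2K))$. This proves part 1.

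**2. The constant.** Fix $s\ge2$ and $\lambda>1$. In this step constants depend on $s$ and $\lambda$. For large $b$, Fact IV.3 provides points $\omega_i$ on the sphere of radius $\sqrt s$ that integrate all polynomials of degree at most $t$ exactly, with $t\asymp b^{1/(s-1)}$. Since $t\ge2$, they satisfy $\frac1b\sum_i\omega_i\omega_i^\top=\mathrm{Id}$.

Let $\omega$ be uniform on that sphere, and put
$$\Psi(u)=-\frac\lambda2|u|^2+\mathbb E\log\cosh(\lambda\langle\omega,u\rangle).$$
Approximate $\log\cosh$ by a polynomial of degree $t$, using Fact IV.4 with $s-1$ derivatives. This gives $|\Psi_b-\Psi|\le C/b$ on the ball $|u|\le\sqrt s+1$.

The function $\Psi$ is smooth and radial, and tends to $-\infty$ at infinity. Its Hessian at $0$ is $\lambda(\lambda-1)\mathrm{Id}$. Its critical points satisfy $u=\mathbb E[\omega\tanh(\lambda\langle\omega,u\rangle)]$, so they have $|u|\le\sqrt s$. Its maximum is therefore attained on a sphere of some radius $\rho\in(0,\sqrt s]$.

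On the shell $\rho\le|u|\le\rho+b^{-1/2}$ we have $b\Psi_b\ge b\max\Psi-C$. This shell has volume at least $cb^{-1/2}$. By (2) and (3),
$$\Delta\ge\frac{s-1}2\log b-C .$$
Use $\ell=\lfloor K/(\lambda^2s)\rfloor$ blocks of size $b=\lfloor n/\ell\rfloor$. Since $\log b=\log(n/K)+O(1)$,
$$\liminf\frac{\Delta^*(n,K)}{K\log(n/K)}\ge\frac{s-1}{2s\lambda^2}.$$
Let $s\to\infty$ and $\lambda\downarrow1$. ∎

### I.ii Proof of Theorem 3.2

Write $K=\|J\|_F^2$. Let $L$ be the spectral part of $J$ belonging to eigenvalues larger than $1-\varepsilon$. These eigenvalues exceed $\frac12$, so $r\le4K$ and $\operatorname{tr}L\le2K$. The set $S=\{i:L_{ii}>\varepsilon/2\}$ has at most $4K/\varepsilon$ elements.

Let $W$ be the Hubbard–Stratonovich field of $L$, and take $U=(W,\sigma_S)$. By Lemma 5.2,
$$\mathsf I(\sigma;U)\le\frac r2\log\Big(1+\frac nr\Big)+K+\frac{4\log2}\varepsilon K,\qquad \mathbb E\langle y,Ly\rangle\le4K .$$

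Form $M$ from $J-L$ by setting to zero its diagonal and the rows and columns indexed by $S$. Then $\|M\|_F^2\le K$. On $S^c$ we have $M=J-L+\operatorname{diag}(L_{ii})$, so the largest eigenvalue of $M$ is at most $1-\varepsilon/2$. Since $y_S=0$ and $L_{ii}\ge0$,
$$\mathcal R_U(y)=\tfrac12\langle y,Jy\rangle\le\tfrac12\langle y,Ly\rangle+\tfrac12\langle y,My\rangle .$$

Under $\pi_U$ the coordinates of $y$ are independent, and they are subgaussian by Fact IV.2. Fact IV.1 and Lemma 5.3(a) give
$$\tfrac12\mathbb E_{\nu_U}\langle y,My\rangle-D(\nu_U\|\pi_U)\le\log\mathbb E_{\pi_U}e^{\langle y,My\rangle/2}\le\frac K{2\varepsilon}.$$
Lemma 5.1 now yields
$$\Delta\le\frac r2\log\Big(1+\frac nr\Big)+K\Big(3+\frac{4\log2+1/2}\varepsilon\Big).$$
For $\varepsilon\le\frac12$, the last bracket is at most $5/\varepsilon$. ∎

### I.iii Proof of Theorem 3.3

A maximizer $m$ of $F$ is interior and solves $m=\tanh(Jm+h)$. Thus $|m_i|\le\tanh\gamma$, and $\Delta$ equals the right side of (1).

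By averaging over random subsets, choose $S$ with $\sum_{i\in S,\,j\notin S}J_{ij}^2\ge\frac14\|J\|_F^2$. Condition on $y_{S^c}$. For $i\in S$ put $w_i=\sum_{j\notin S}J_{ij}y_j$, so that $|w_i|\le2\gamma$.

Apply Fact IV.1 to the spins in $S$, with the product measure of means $m_i+\delta w_i$. This is well defined for small $\delta=\delta(\gamma)>0$. Its relative entropy with respect to the marginal of $\pi$ is at most the sum of the coordinatewise $\chi^2$ divergences, which is $\sum_i\delta^2w_i^2/(1-m_i^2)$. Since $\|J\|\le\gamma$,
$$\log\mathbb E_\pi\big[e^{\langle y,Jy\rangle/2}\mid y_{S^c}\big]\ge\tfrac12\langle y_{S^c},Jy_{S^c}\rangle+\Big(\delta-\frac{\gamma\delta^2}2-\delta^2\cosh^2\gamma\Big)|w|^2 .$$
Decrease $\delta$ so that the bracket is at least $\delta/2$. The first term on the right has mean zero. Jensen's inequality gives
$$\Delta\ge\frac\delta2\,\mathbb E_\pi|w|^2\ge\frac{\delta}{8\cosh^2\gamma}\|J\|_F^2 .\qquad∎$$

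### I.iv Proof of Theorem 3.4

The map $m\mapsto\tanh(Jm+h)$ sends $[0,1]^n$ into $(0,1)^n$, so it has a fixed point $m\in(0,1)^n$. Put $\theta_i=(Jm)_i+h_i$ and $s_i=m_i/\theta_i\in(0,1]$. Let $\pi$ and $y$ be as in (1).

The function $v\mapsto\log\cosh\sqrt v$ is concave. Its tangent at $\theta_i^2$ gives the Kearns–Saul bound
$$\log\mathbb E_\pi e^{ty_i}=\log\cosh(\theta_i+t)-\log\cosh\theta_i-tm_i\le\frac{s_it^2}2 .$$
Hence $y_i/\sqrt{s_i}$ is subgaussian.

The matrix $M=(\sqrt{s_is_j}J_{ij})$ is similar to the nonnegative matrix $\operatorname{diag}(s)J$. The positive vector $m$ satisfies
$$(\operatorname{diag}(s)Jm)_i=\frac{(Jm)_i}{(Jm)_i+h_i}\,m_i\le\frac\gamma{\gamma+B}\,m_i .$$
The spectral radius of $M$ is therefore at most $\gamma/(\gamma+B)$. Also $\|M\|_F\le\|J\|_F$ and $\Delta\le\log Z-F(m)$. Apply (1) and Lemma 5.3(a) with $\eta=B/(\gamma+B)$. ∎

### I.v Proof of Theorem 3.5

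Fix $(\beta,B)\in\Theta$. Let $m$ be the positive solution of $m=\tanh(\beta\bar Rm+B)$, and let $\pi$ be the law of independent spins with mean $m$. Define
$$Q=\tfrac12\langle\sigma,A\sigma\rangle-m\bar R\sum_i\sigma_i+\tfrac12nm^2\bar R,\qquad \psi(t)=\log\mathbb E_\pi e^{(\beta+t)Q}.$$
The measure $e^{(\beta+t)Q-\psi(t)}\pi$ is $\mathbb P_{\beta+t,B_t}$, where $B_t=B-tm\bar R$. With $t_0=\min(\beta_-,B_-/(2\gamma))$, we claim that
$$0\le\psi(t)\le C\Lambda\qquad(|t|\le t_0).\tag{4}$$

The lower bound follows from $\mathbb E_\pi Q=0$. For the upper bound, let
$$\phi(b,x)=\max_{|z|\le1}\Big\{\frac b2z^2+xz-\iota(z)\Big\}.$$
For $b\ge0$ and $x>0$, the maximizer is the unique positive solution of $\operatorname{artanh}z=bz+x$. It is nondegenerate, since $b<\operatorname{artanh}(z)/z\le1/(1-z^2)$. Thus $\phi$ is smooth in this region.

Write $\beta_t=\beta+t$, and note that $B_t\ge B_-/2$. At $(b,x)=(\beta_t\bar R,B_t)$ the maximizer is $m$. Using $\log\cosh(\operatorname{artanh}m)=m\operatorname{artanh}m-\iota(m)$, we obtain
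$$\psi(t)=\log Z(\beta_t,B_t)-n\phi(\beta_t\bar R,B_t).$$
Since $\langle z,Az\rangle\le\sum_iR_iz_i^2$, the mean-field value is at most $\sum_i\phi(\beta_tR_i,B_t)$. Theorem 3.4 and a Taylor expansion about $\bar R$ give
$$\log Z(\beta_t,B_t)\le\sum_i\phi(\beta_tR_i,B_t)+C\|A\|_F^2\le n\phi(\beta_t\bar R,B_t)+C\Lambda .$$
This proves (4).

Now take $(\beta,B)$ to be the center of $\Theta$. Choose $t_1\in(0,t_0]$, depending only on $\gamma$ and $\Theta$, so that $(\beta_t,B_t)\in\Theta$ for $|t|\le t_1$. By convexity and (4),
$$\psi'(t_1/2)-\psi'(-t_1/2)\le C_1\Lambda/t_1$$
for a constant $C_1$. Divide $[-t_1/2,t_1/2]$ into $j=\lceil\sqrt{C_1\Lambda}\,\rceil$ equal intervals. On one of them, say $[t,t']$,
$$(t'-t)\big(\psi'(t')-\psi'(t)\big)\le C_1\Lambda/j^2\le1 .$$
The left side is the sum of the two relative entropies between the models at $t$ and $t'$. By Pinsker's inequality, their total variation distance is at most $\frac12$. Under one of these two models, any estimator of $\beta$ therefore errs by at least $t_1/(2j)$ with probability at least $\frac14$. ∎

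### I.vi Proof of Theorem 3.6

Since $\Theta$ is bounded, we may assume that $\Lambda$ exceeds any fixed constant depending on $\delta$. Let $\Pi$ be the orthogonal projection onto $\mathbf 1^\perp$, and let $\bar f$ be the average of the $f_i$. Put
$$t_i=\tanh(\beta f_i+B),\qquad \xi_i=\sigma_i-t_i,\qquad V=|\Pi f|^2,\qquad N=A\Pi A .$$
We use the statistics
$$Y_1=\langle\xi,\mathbf 1\rangle,\qquad Y_2=\langle\xi,\Pi f\rangle,\qquad Y_3=\sum_{i\ne j}\xi_iN_{ij}\sigma_j .$$

**1. Moments.** Keep $m$, $\pi$ and $\psi$ from I.v, and put $y=\sigma-m\mathbf 1$. By convexity and (4),
$$D(\mathbb P_{\beta,B}\|\pi)=\beta\psi'(0)-\psi(0)\le C\Lambda .$$
Fact IV.1 and Lemma 5.3(b), with $M=A/(2\gamma)$, give $\mathbb E|Ay|^2\le C\Lambda$. Since $\sqrt V\le|Ay|+|\Pi R|$, we get $\mathbb EV\le C\Lambda$.

Lemma III.1 now gives
$$\mathbb EY_1^2\le Cn,\qquad \mathbb E|A\xi|^2\le C\|A\|_F^2,\qquad \mathbb EY_2^2+\mathbb EY_3^2\le C\Lambda .$$
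The first two bounds use constant weights, namely $\mathbf 1$ and the rows of $A$. For $Y_2$, use the off-diagonal part of $\Pi A$. Its omitted diagonal entries are $-R_i/n$, and they change $Y_2$ by at most $2\gamma$. For $Y_3$, use the off-diagonal part of $N$, together with $|N\sigma|\le\gamma\sqrt V$ and $\|N\|_F\le\gamma\|A\|_F$.

By Markov's inequality there is $\kappa=\kappa(\delta)\ge1$ such that, with probability at least $1-\delta$,
$$|Y_1|\le\kappa\sqrt n,\qquad |Y_2|+|Y_3|\le\kappa\sqrt\Lambda,\qquad |A\xi|\le\kappa\|A\|_F .\tag{5}$$

**2. A lower bound on $V$.** We have $\xi_i\sigma_i\ge c$ and $N_{ii}\ge0$. Also $\operatorname{tr}N=\|A\|_F^2-|R|^2/n\ge\|A\|_F^2-\gamma^2$. Therefore
$$c\big(\|A\|_F^2-\gamma^2\big)+Y_3\le\langle\xi,N\sigma\rangle\le|A\xi|\sqrt V .\tag{6}$$

Next put $\bar t=\tanh(\beta\bar f+B)$, so that $|t-\bar t\mathbf 1|\le\beta\sqrt V$. Write
$$f=\bar tR+z,\qquad z=A\xi+A(t-\bar t\mathbf 1),\qquad |z|\le|A\xi|+C\sqrt V .$$
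Projecting and averaging give
$$|\bar t|\,|\Pi R|\le\sqrt V+|z|,\qquad |\bar f|\le\gamma|\bar t|+|z|/\sqrt n .$$
The number $\beta\bar f+B$ is bounded, so $|\beta\bar f+B|\le C|\bar t|$. It follows that $B_-\le C(|\bar t|+|z|/\sqrt n)$. Multiplying by $|\Pi R|$, which is at most $\gamma\sqrt n$, yields
$$|\Pi R|\le C\big(\sqrt V+|A\xi|\big).\tag{7}$$

On the event (5), inequality (6) gives $\|A\|_F^2\le C(\kappa^2V+\kappa\sqrt\Lambda)$. Then (7) gives $\Lambda\le C\kappa^4(V+\sqrt\Lambda)$. Since $\Lambda$ is large, $V\ge c\Lambda/\kappa^4$.

**3. The estimator.** Put $a=\hat\beta-\beta$ and $b=a\bar f+\hat B-B$. On $\Theta$, the second derivative of $\log\cosh$ at $\beta f_i+B$ is bounded below. Comparing the pseudo-likelihood at the estimator and at the truth gives
$$c(a^2V+nb^2)\le aY_2+bY_1 .$$
By the Cauchy–Schwarz inequality, on the event (5),
$$a^2V+nb^2\le C\big(Y_2^2/V+Y_1^2/n\big)\le C\kappa^6 .$$
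Finally, $V\ge c\Lambda/\kappa^4$, $\Lambda\le2\gamma^2n$ and $|\bar f|\le\gamma$. These give the asserted bound on both errors. ∎

## II Proof of Results in Sections 4 and 5

### II.i Proof of Theorem 4.1

Define a positive semidefinite matrix $G$ by
$$\langle u,Gu\rangle=n^{k-2}\|T(u,\cdot,\dots,\cdot)\|_F^2 .$$
Then $\operatorname{tr}G=\mathcal K$. Put $\delta=1/(2k(2e)^k)$. Let $P$ project onto the eigenvectors of $G$ with eigenvalues larger than $\delta^2$. Its rank $r$ is at most $\mathcal K/\delta^2$. Set $L=GP$, and take $U=W$ to be the Hubbard–Stratonovich field of $L$.

**1. Splitting a contraction of $T$.** Suppose that $|z_3|,\dots,|z_k|\le2\sqrt n$. By the Cauchy–Schwarz inequality, the symmetric matrix $M=T(\cdot,\cdot,z_3,\dots,z_k)$ satisfies $|Mu|^2\le4^{k-2}\langle u,Gu\rangle$. Write
$$M=PMP+M_0,\qquad M_0=M(\mathrm{Id}-P)+(\mathrm{Id}-P)MP .$$
Then
$$\|M_0\|\le2^{k-1}\delta,\qquad \|M_0\|_F^2\le4^{k-2}\mathcal K .\tag{8}$$
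Since $|Pv|^2\le\delta^{-2}\langle v,Lv\rangle$, we also have
$$|\langle u,PMPv\rangle|\le|MPu|\,|Pv|\le2^{k-2}\delta^{-1}\langle u,Lu\rangle^{1/2}\langle v,Lv\rangle^{1/2}.\tag{9}$$

**2. Decoupling.** For $2\le d\le k$, let $\chi$ color the sites independently and uniformly with $d$ colors. Let $y^{(a)}$ be $y$ with all sites outside color $a$ set to zero. Since $T$ vanishes on repeated sites,
$$\mathcal R_U(y)=\sum_{d=2}^kc_d\,\mathbb E_\chi\langle y^{(1)},M^{d,\chi}y^{(2)}\rangle,\qquad c_d=\frac{d^d}{d!\,(k-d)!}\le e^k,$$
where
$$M^{d,\chi}=T(\cdot,\cdot,y^{(3)},\dots,y^{(d)},m_U,\dots,m_U).$$
Split each $M^{d,\chi}$ as in step 1. This writes $\mathcal R_U=\mathcal R_1+\mathcal R_0$, where $\mathcal R_1$ contains the terms $PMP$ and $\mathcal R_0$ contains the terms $M_0$.

**3. The two parts.** Let $L_{ii}$ denote the diagonal block at site $i$. Since $|y_i|\le2$,
$$\mathbb E_\chi\langle y^{(a)},Ly^{(a)}\rangle=\frac1{d^2}\langle y,Ly\rangle+\frac1d\Big(1-\frac1d\Big)\sum_i\langle y_i,L_{ii}y_i\rangle\le\langle y,Ly\rangle+\mathcal K .$$
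By (9) and Lemma 5.2, $\mathbb E\mathcal R_1\le C_k(r+\mathcal K)\le C_k\mathcal K$.

The quantity $2\mathcal R_0$ is an average, over $d$ and $\chi$, of the terms $2(k-1)c_d\langle y^{(1)},M_0^{d,\chi}y^{(2)}\rangle$. Fix $d$ and $\chi$. Under $\pi_U$, the vectors $y^{(1)},y^{(2)}$ and the matrix $M_0^{d,\chi}$ are independent, and both vectors are subgaussian. By (8) and the choice of $\delta$,
$$2(k-1)c_d\|M_0^{d,\chi}\|\le\tfrac12 .$$
Jensen's inequality and Lemma 5.3(b) give $\log\mathbb E_{\pi_U}e^{2\mathcal R_0}\le C_k\mathcal K$. By Fact IV.1,
$$\mathbb E_{\nu_U}\mathcal R_0\le\tfrac12D(\nu_U\|\pi_U)+C_k\mathcal K .$$

Lemmas 5.1 and 5.2 now imply
$$\Delta+\tfrac12\mathbb E\,D(\nu_W\|\pi_W)\le\mathsf I(\sigma;W)+C_k\mathcal K\le C_k\mathcal K\log(e+n/\mathcal K).$$
Since $\Delta\ge0$, both assertions follow. ∎

### II.ii Proof of Lemma 5.1

We have $\log Z=\mathbb E_\nu H-D(\nu\|\mu)$. The chain rule for relative entropy gives
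$$\mathbb E\,D(\nu_U\|\mu)=D(\nu\|\mu)+\mathsf I(\sigma;U).$$
Since $\mu$ is a product measure,
$$D(\nu_U\|\mu)=D(\nu_U\|\pi_U)+D(\pi_U\|\mu).$$
The Hamiltonian is affine in each spin, so $\mathbb E_{\pi_U}H=H(m_U)$. Also $y$ has mean zero under $\nu_U$, so $\mathbb E_{\nu_U}H=H(m_U)+\mathbb E_{\nu_U}\mathcal R_U$. Combining these identities,
$$\log Z=\mathsf I(\sigma;U)+\mathbb E\big[\mathbb E_{\pi_U}H-D(\pi_U\|\mu)\big]+\mathbb E\big[\mathbb E_{\nu_U}\mathcal R_U-D(\nu_U\|\pi_U)\big].$$
The middle term is at most $\mathcal F$. ∎

### II.iii Proof of Lemma 5.2

Put $s_j=\mathbb E\langle v_j,\sigma\rangle^2$, so that $\sum_js_j\le n$. The mutual information is at most the mean relative entropy of the law of $W$ given $\sigma$ with respect to any fixed law. Choosing independent centered Gaussians with variances $1+\ell_js_j$ gives
$$\mathsf I(\sigma;W)\le\frac12\sum_j\log(1+\ell_js_j)\le\frac12\sum_j\big[\ell_j+\log(1+s_j)\big].$$
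Concavity of the logarithm proves the first claim.

The conditional mean given $U$ predicts $\sqrt{\ell_j}\langle v_j,\sigma\rangle$ at least as well in mean square as $W_j$ does. Hence $\ell_j\mathbb E\langle v_j,y\rangle^2\le1$. Summing over $j$ proves the second claim. ∎

### II.iv Proof of Lemma 5.3

(a) The exponent is affine in each coordinate, because $M$ has zero diagonal. Replacing the coordinates one at a time by independent standard Gaussians can therefore only increase the expectation. If $\lambda_i$ are the eigenvalues of $M$, then $\sum_i\lambda_i=0$, and
$$\log\mathbb Ee^{\langle z,Mz\rangle/2}\le-\frac12\log\det(\mathrm{Id}-M)=\frac12\sum_i\big[-\log(1-\lambda_i)-\lambda_i\big].$$
For $x\le1-\eta$, we have $-\log(1-x)-x=\int_0^x\frac{s}{1-s}\,ds\le\frac{x^2}{2\eta}$.

(b) Integrating over $z'$ proves the first inequality. For the second, the Hubbard–Stratonovich identity gives
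$$\mathbb Ee^{|Mz|^2/2}=\mathbb Ee^{\langle g,Mz\rangle}\le\mathbb Ee^{|M^\top g|^2/2}=\det(\mathrm{Id}-MM^\top)^{-1/2}.$$
Finally, $-\frac12\log(1-x)\le x$ on $[0,\frac14]$. ∎

## III Proof of Minor Lemmas

The following conditional centering estimate is of the kind introduced by Chatterjee [7].

**Lemma III.1.** *In the setting of I.vi, let $w=M\sigma+v$, where $v$ is a fixed vector and $M$ is a fixed matrix with zero diagonal. Then*
$$\mathbb E\langle\xi,w\rangle^2\le C\big(\mathbb E|w|^2+\|M\|_F^2\big).$$

*Proof.* For a function $\varphi$ on the cube, put $\partial_i\varphi=\frac12(\varphi|_{\sigma_i=1}-\varphi|_{\sigma_i=-1})$. Conditioning on the other spins gives
$$\mathbb E[\xi_i\varphi]=\mathbb E[(1-t_i^2)\partial_i\varphi].\tag{10}$$
The product rule is
$$\partial_i(\varphi\varphi')=\varphi\,\partial_i\varphi'+\varphi'\,\partial_i\varphi-2\sigma_i\,\partial_i\varphi\,\partial_i\varphi' .$$
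Also $|\partial_it_j|\le\beta A_{ij}$ and $\partial_iw_j=M_{ji}$. In particular, $w_i$ does not depend on $\sigma_i$. For $i\ne j$, identity (10) therefore gives
$$\mathbb E[\xi_iw_i\xi_jw_j]=M_{ji}\,\mathbb E[\xi_j(1-t_i^2)w_i]+O\big(A_{ij}\,\mathbb E[\,|w_i|(|w_j|+|M_{ji}|)\,]\big).$$
Applying (10) at $j$ bounds the first term by $C|M_{ji}|(|M_{ij}|+A_{ij}\mathbb E|w_i|)$.

Sum over $i\ne j$, using $2ab\le a^2+b^2$ and the bound on the row sums of $A$. The total is at most $C(\mathbb E|w|^2+\|M\|_F^2)$. The terms with $i=j$ contribute at most $4\mathbb E|w|^2$. ∎

## IV Additional Standard Arguments

**Fact IV.1 (Gibbs variational principle).** For probability measures $\rho,\pi$ and bounded measurable $\varphi$,
$$\mathbb E_\rho\varphi-D(\rho\|\pi)\le\log\mathbb E_\pi e^\varphi .$$

**Fact IV.2 (Hoeffding's lemma).** If $|X|\le1$, then $X-\mathbb EX$ is subgaussian. A vector made of independent subgaussian blocks is subgaussian.

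**Fact IV.3 (Spherical designs [5]).** For every $d\ge1$ there is $C_d$ with the following property. For all integers $t\ge1$ and $b\ge C_dt^d$, there are $b$ points on $S^d$ whose average equals the spherical average for every polynomial of degree at most $t$.

**Fact IV.4 (Jackson's theorem).** A function with $d$ continuous derivatives on a compact interval is within $Ct^{-d}$, uniformly, of a polynomial of degree at most $t$. The constant does not depend on $t$.
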